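\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cip}{\mbox{$\perp\!\!\!\perp$}}
\newcommand{\F}{{\cal F}}
\newcommand{\I}{{\cal I}}
\newcommand{\K}{{\cal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\qed}{\hfill$\Box$}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{assumption}[defn]{Assumption}
\newtheorem{example}[defn]{Example}

\title{Efficient estimation of coarse structural nested mean models under heteroscedasticity and censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

Coarse structural nested mean models describe the effect of initiating a treatment on outcomes measured over time. Lok (2021) found the optimal member of a class of estimating equations for these models, assuming linear treatment effects, homoscedastic outcomes and complete follow-up. We remove all three restrictions, allowing dropout that is missing at random. The optimal equations remain explicit and doubly robust, and are computed in one backward and one forward pass over the visits. We prove that their variance is the semiparametric efficiency bound, so that no regular estimator of any form does better. The proof needs second moments, but neither positivity of treatment nor invertible covariance matrices. Under fourth moments, we also construct an estimator that attains the bound whenever the models for treatment and dropout are correct, with no model or smoothness condition for the outcome. An example shows that the gain over the earlier estimator can be arbitrarily large.\\

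\noindent {\bf Keywords:} Causal inference; Censoring; Doubly robust estimation; Longitudinal data; Semiparametric efficiency; Structural nested models

\section{Introduction}

When to start a treatment is a question that usually has to be answered from observational data. In such data, the covariates that prompt treatment also predict the outcome, and patients often leave the study before the outcome is measured. Coarse structural nested mean models (coarse SNMMs; \citealp{R98,LD12}) address the first problem. They model the effect of starting treatment at time $m$, compared with never starting, given the history at time $m$. They admit infinitely many unbiased estimating equations, and the choice among these can decide whether an analysis is informative.

\citet[Theorem~6.8]{Lok21} identified the best choice within a doubly robust class. That theorem covers linear effect models and uncensored data, and assumes that the covariance of the blipped-down outcomes does not depend on the current treatment. Its discussion leaves nonlinear models and efficiency under censoring open. \citet{Yang} obtained efficient scores for an end-of-study outcome in discrete and continuous time, again under homoscedasticity or a stronger condition, and handled dropout by inverse probability of censoring weighting (IPCW). \citet{Shahn} and \citet{Dukes} studied related models under parallel trends, a different identifying assumption.

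Several general theories bear on the problem. For uncensored data, \citet{R94} derived the efficient score of an SNMM without homoscedasticity by a recursive orthogonalization; \citet{Qian} give a detailed version of that derivation for a multiplicative model. Without censoring, our formula should be regarded as an explicit form of Robins' score. \citet{Ch92} used a similar orthogonalization for sequential moment restrictions, and \citet{AiChen} characterized the bound by a variational problem when such restrictions contain unknown functions. For data missing at random, \citet{RRZ94} showed that efficient estimators are augmented inverse probability weighted estimators; see also \citet{Laan}. The full-data estimating function to be weighted solves an operator equation, and is generally not the one that is optimal for full data. \citet{RR95} treated this problem for regression models with repeated outcomes.

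This article solves the problem for coarse SNMMs with dropout, and has three main results. Theorem~\ref{opt} gives the optimal estimating equations in closed form, for any differentiable effect model and any covariance structure. The tool is a completion of squares of the kind used in linear-quadratic control. Theorem~\ref{bound} shows that their variance is a lower bound for all regular estimators, by constructing least favorable submodels that satisfy the counterfactual assumptions exactly. Theorem~\ref{univ} shows that one estimator attains the bound whenever the treatment and dropout models are correct, whatever the outcome regressions and covariances look like. That estimator uses a growing set of moment conditions, an idea of \citet{Ch87}, \citet{Newey93} and \citet{Hahn97}, with a ridge penalty as in \citet{CF}. To our knowledge, the closed form under censoring and its attainment in this generality are new. Appendix~\ref{proofs} contains the proofs.

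\section{Setting and notation}\label{setting}

Visits are planned at times $0,\ldots,K+1$. At time $k$ we record $L_k=(X_k,Y_k)\in{\cal X}_k\times\mathbb{R}$, with $Y_k$ the outcome and ${\cal X}_k$ a Borel subset of a Euclidean space. For $k\leq K$ the treatment $A_k\in\{0,1\}$ is decided next. Treatment is never stopped, and $T$ is the time at which it starts, with $T=K+1$ if it does not. Overbars denote histories. The histories just before and just after the decision at time $m$ are
\[
\F_m=(\overline{L}_m,\overline{A}_{m-1}),\qquad \F_m^+=(\overline{L}_m,\overline{A}_m).
\]
The propensity score is $p_m=pr(A_m=1\mid\F_m)$. It equals $1$ once treatment has started. It may also be $0$ or $1$ at other histories, such as months without a clinic visit.

Let $O_m$ indicate that the patient is still in follow-up at time $m$, so $1=O_0\geq O_1\geq\cdots$. We observe $(L_m,A_m)$ only if $O_m=1$. We call $(\overline{L}_{K+1},\overline{A}_K)$ the full data.

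\begin{assumption}\label{mar}\emph{(Missing at random).}
For some $c>0$ and all $m\leq K$,
\[
pr\left(O_{m+1}=1\mid O_m=1,\overline{L}_{K+1},\overline{A}_K\right)=\pi_m(\F_m^+)\geq c.
\]
\end{assumption}
Given the full data, $O_m$ thus has mean $\pi_0\cdots\pi_{m-1}\geq c^m$. Full-data regressions on $\F_m^+$ are therefore unchanged by restricting to patients with $O_{m+1}=1$. Complete follow-up is the case $\pi_m=1$.

Patients are independent and identically distributed, with law $P$ and empirical measure $P_n$. For a matrix, $|\cdot|$ is the Frobenius norm and $\dagger$ the Moore--Penrose inverse, and $\preceq$ is the positive semidefinite order. Sums over $m$ run from $0$ to $K$.

\section{Time-dependent coarse structural nested mean models}

Write $Y_k^{(m)}$ for the outcome had treatment started at time $m$. Write $Y_k^{(\emptyset)}$ and $L_k^{(\emptyset)}$ for the outcome and covariates had it never started. We take $Y_k^{(\emptyset)}$ to be integrable.

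\begin{defn}\emph{(TREATMENT EFFECT; \citealp{LD12}).} For $k>m$,
\[
\gamma_k^m(\overline{l}_m)=E\left[Y_k^{(m)}-Y_k^{(\emptyset)}\mid\overline{L}^{(\emptyset)}_m=\overline{l}_m,T=m\right].
\]
\end{defn}
An analyst may prefer to model only some of these effects. Let $\K_m\subset\{m+1,\ldots,K+1\}$ be the outcome times modeled for initiation at time $m$. We require $\K_m\setminus\{m+1\}\subset\K_{m+1}$, with $\K_{K+1}=\emptyset$. This covers all future outcomes, a single end-of-study outcome, and the twelve-month window in the HIV analysis of \citet{Lok21}.

\begin{assumption}\label{model}\emph{(Parameterization).}
For $k\in\K_m$, $\gamma_k^m=\gamma^m_{k,\psi_*}$, where $\gamma^m_{k,\psi}$ is a known function and $\psi$ ranges over an open subset of $\mathbb{R}^r$.
\end{assumption}
The model need not be linear in $\psi$. As a convention, $\gamma^m_{k,\psi}=0$ for $k\notin\K_m$.

\section{No unmeasured confounding and consistency}

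We use the identifying assumptions of \citet{Lok21}.

\begin{assumption}\label{nuc}\emph{(No unmeasured confounding).} $A_m\cip Y_k^{(\emptyset)}\mid\F_m$ for $k>m$.
\end{assumption}

\begin{assumption}\label{cons}\emph{(Consistency).} $Y=Y^{(T)}$, and $\overline{L}_k=\overline{L}_k^{(\emptyset)}$ on $T\geq k$.
\end{assumption}

The blipped-down outcomes are $H_\psi(k)=Y_k-\gamma^T_{k,\psi}(\overline{L}_T)$, $k=1,\ldots,K+1$. We collect them in a vector $H_\psi$ and put $H=H_{\psi_*}$.

\begin{assumption}\label{mom}\emph{(Moments).}
$E|H|^2<\infty$. Near $\psi_*$, $H_\psi$ is continuously differentiable in $\psi$, with derivative dominated by a square-integrable variable.
\end{assumption}
Assumptions~\ref{mar}, \ref{model} and \ref{nuc}--\ref{mom} are in force from here on.

Let $\Pi_m$ be the diagonal matrix that sets the coordinates outside $\K_m$ to zero. As in \citet[Theorem~5.3]{Lok21},
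\begin{equation}\label{restr}
\mu_m:=E[\Pi_mH\mid\F_m]=E[\Pi_mH\mid\F_m^+].
\end{equation}
Indeed, on $T<m$ the treatment $A_m$ is constant. On $T\geq m$ and for $k\in\K_m$, the difference $H(k)-Y_k^{(\emptyset)}$ is the sum over $m\leq j<k$ of $1_{T=j}(Y_k^{(j)}-Y_k^{(\emptyset)}-\gamma^j_k)$. The $j$th term has mean zero given $\F_j^+$, so (\ref{restr}) follows from Assumption~\ref{nuc}.

\section{Estimation: unbiased estimating equations}\label{est}

Let $Z_m(\psi)$ be $\Pi_mH_\psi$ with all coordinates other than $m+1$ set to zero. With $\mu_{K+1}=0$, define
\[
\eps_m=Z_m(\psi_*)+\Pi_m\mu_{m+1}-\mu_m,\qquad D_m=-\left.\partial Z_m(\psi)/\partial\psi^\top\right|_{\psi_*}.
\]
The matrix $D_m$ is a function of $\F_m^+$. Because $\Pi_mH=Z_m(\psi_*)+\Pi_m\Pi_{m+1}H$, equation (\ref{restr}) gives $E[\eps_m\mid\F_m^+]=0$.

\begin{defn}\label{Gdef}\emph{(ESTIMATING FUNCTIONS).}
An index is a sequence $q=(q_0,\ldots,q_K)$ of matrices $q_m=\Pi_mq_m$, with $q_m$ a function of $\F_m$. Its weights are
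\begin{equation}\label{forward}
u_0=0,\qquad w_m=\frac{u_m+(A_m-p_m)q_m}{\pi_m},\qquad u_{m+1}=\Pi_{m+1}w_m,
\end{equation}
and its estimating function is
\[
G(\psi,q,\mu,p,\pi)=\sum_mO_{m+1}w_m^\top\left\{Z_m(\psi)+\mu_{m+1}-\mu_m\right\}.
\]
\end{defn}
Without censoring, the sum telescopes to $\sum_m(A_m-p_m)q_m^\top(H_\psi-\mu_m)$. This is the class $G^*$ of \citet{Lok21}. With censoring, $G$ is its augmented IPCW version. Replacing $\mu$ by $0$ gives the plain IPCW version,
\begin{equation}\label{ipcw}
G(\psi,q,0,p,\pi)=\sum_m\sum_{k\in\K_m}q_m(k)^\top(A_m-p_m)H_\psi(k)\frac{O_k}{\pi_m\cdots\pi_{k-1}},
\end{equation}
where $q_m(k)$ is the $k$th row of $q_m$. The bias of $G$ has the product form familiar from \citet{Bang}.

\begin{theorem}\label{DR}\emph{(DOUBLE ROBUSTNESS).}
Let $q$ be bounded. Take any working functions $\tilde p_m\in[0,1]$, $\tilde\pi_m\in[c,1]$ and square-integrable $\tilde\mu_m=\Pi_m\tilde\mu_m$ of the corresponding histories, with resulting weights $\tilde w_m$. Then
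\[
EG(\psi_*,q,\tilde\mu,\tilde p,\tilde\pi)=\sum_mE\left[O_m\left\{(\tilde p_m-p_m)q_m+(\tilde\pi_m-\pi_m)\tilde w_m\right\}^\top(\tilde\mu_m-\mu_m)\right].
\]
Hence $G$ is unbiased if, at each $m$, either $\tilde\mu_m$ or the pair $(\tilde p_m,\tilde\pi_m)$ is correct.
\end{theorem}

At the true values, the estimating function and minus its expected derivative are
\[
G_q=\sum_mO_{m+1}w_m^\top\eps_m,\qquad d_q=\sum_mE\left(O_{m+1}w_m^\top D_m\right).
\]
For an index with $r$ columns and $d_q$ invertible, the sandwich variance is $\Sigma_q=d_q^{-1}E(G_qG_q^\top)d_q^{-\top}$. Our last standing assumption is that such an index exists.

\begin{assumption}\label{ident}\emph{(Local identification).} $d_q$ is invertible for some bounded $q$.
\end{assumption}

\section{Optimal estimating equations}

\subsection{A backward recursion}

Under homoscedasticity and complete follow-up, the contributions of different times to $G_q$ are uncorrelated, so each $q_m$ can be optimized separately. In general they are correlated. The following recursion carries the information that earlier times need about later ones. It involves a fixed matrix $R$ with $r$ rows, which on first reading can be taken to be the identity $I$.

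\begin{defn}\label{rec}\emph{(BACKWARD RECURSION).}
Start from $W_{K+1}=0$ and $B_{K+1}=0$. For $m=K,\ldots,0$, set
\begin{align*}
V_m&=\pi_m^{-1}E\left[\eps_m\eps_m^\top+\Pi_mW_{m+1}\Pi_m\mid\F_m^+\right], &
Q_m&=D_mR+E\left[\Pi_mB_{m+1}\mid\F_m^+\right],\\
N_m&=E\left[(A_m-p_m)^2V_m\mid\F_m\right], &
\Delta_m&=E\left[(A_m-p_m)Q_m\mid\F_m\right],\\
M_m&=E\left[(A_m-p_m)V_m\mid\F_m\right], &&\\
W_m&=E[V_m\mid\F_m]-M_mN_m^\dagger M_m, &
B_m&=E[Q_m\mid\F_m]-M_mN_m^\dagger\Delta_m.
\end{align*}
We say that $R$ has finite information if, at each successive step,
\begin{equation}\label{fin}
N_mN_m^\dagger\Delta_m=\Delta_m\ \mbox{ almost surely},\qquad E\,\tr(\Delta_m^\top N_m^\dagger\Delta_m)<\infty.
\end{equation}
\end{defn}
Lemma~\ref{squares} shows that the left column is always well defined, and that (\ref{fin}) makes $B_m$ integrable, so that the right column can continue. The right column is linear in $R$. Hence the vectors $h\in\mathbb{R}^r$ with finite information form a subspace ${\cal H}$.

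From now on, the columns of $R$ are a basis of ${\cal H}$, and $R=I$ if ${\cal H}=\mathbb{R}^r$. Thus (\ref{fin}) is not an assumption. The case ${\cal H}\neq\mathbb{R}^r$ is a degenerate one: by Theorem~\ref{univ}, contrasts $a^\top\psi_*$ with $a^\top R=0$ can then be estimated at a rate faster than $n^{-1/2}$. If ${\cal H}=\{0\}$, the quantities $\phi$ and $\Sigma_*$ below are zero.

\subsection{Explicit expression for the optimal estimating equations}

\begin{theorem}\label{opt}\emph{(OPTIMAL ESTIMATING EQUATIONS).}
For $m=0,\ldots,K$, define
\begin{equation}\label{qopt}
q_m^{opt}=N_m^\dagger\left(\Delta_m-M_mu_m\right),
\end{equation}
where $u_m$ is computed from $q_0^{opt},\ldots,q_{m-1}^{opt}$ by (\ref{forward}). Let $S=G_{q^{opt}}$. Then
\[
\I:=E(SS^\top)=\sum_mE\left(O_m\Delta_m^\top N_m^\dagger\Delta_m\right)
\]
is finite and invertible. Put $\phi=R\,\I^{-1}S$ and $\Sigma_*=R\,\I^{-1}R^\top$.
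\begin{enumerate}
\item[(i)] Every bounded $q$ satisfies $E(G_qS^\top)=d_qR$. If $d_q$ is invertible, then $\Sigma_q\succeq\Sigma_*$.
\item[(ii)] There are bounded indices $q^{(j)}$ with $d_{q^{(j)}}=I$ and $G_{q^{(j)}}\to\phi$ in $L_2(P)$, so that $\Sigma_{q^{(j)}}\to\Sigma_*$.
\item[(iii)] If $R=I$ and $q^{opt}$ is bounded, then $d_{q^{opt}}=\I$ and $\Sigma_{q^{opt}}=\I^{-1}$.
\end{enumerate}
\end{theorem}

Let $V_m^a$ and $Q_m^a$ be the values of $V_m$ and $Q_m$ at $A_m=a$. Where $0<p_m<1$, the optimal index solves
\begin{equation}\label{readable}
\left\{(1-p_m)V_m^1+p_mV_m^0\right\}q_m^{opt}=Q_m^1-Q_m^0-\left(V_m^1-V_m^0\right)u_m.
\end{equation}
Elsewhere it is zero. On the left, each covariance is weighted by the probability of the opposite treatment. On the right, the last term corrects for correlation with the earlier estimating functions. Dropout enters through the factors $\pi_m^{-1}$ in $V_m$ and $u_m$.

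Suppose that there is no censoring, $R=I$, and ${\rm cov}[\Pi_mH\mid\F_m^+]$ does not depend on $A_m$. Backward induction then gives $M_m=0$, $W_m=V_m={\rm cov}[\Pi_mH\mid\F_m]$ and $Q_m=-E[\Pi_m\partial H_\psi/\partial\psi^\top\mid\F_m^+]$ at $\psi_*$. Equation (\ref{readable}) becomes $V_mq_m^{opt}=Q_m^1-Q_m^0$. For linear models, this is Theorem~6.8 of \citet{Lok21}.

\subsection{No regular estimator does better}

Theorem~\ref{opt} compares estimators within one class. To compare with all estimators we consider paths through $P$. A path is a family of laws $P_t$, $t\downarrow0$, that satisfy Assumptions~\ref{mar}, \ref{model}, \ref{nuc} and~\ref{cons} with parameters $\psi_t=\psi_*+th+o(t)$. We require that the observed-data laws be differentiable in quadratic mean at $t=0$, and that $E_t|H_{\psi_t}|^2$ stay bounded. The last condition prevents a negligible fraction of extreme outcomes from shifting the means.

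An estimator $\hat\psi$ is regular along a set of paths if $n^{1/2}(\hat\psi-\psi_t)$ has the same limit law under $P_t$, $t=n^{-1/2}$, for all of them.

\begin{theorem}\label{bound}\emph{(EFFICIENCY BOUND).}
For every vector $x$ there is a path with $\psi_t=\psi_*+tRx$ and score $x^\top S$, along which the functions $p_m$ and $\pi_m$ do not change. Consequently, the limit law of any estimator that is regular along these paths is $N(0,\Sigma_*)$ convolved with another law. For any estimator and any subconvex loss, the local asymptotic minimax risk is at least the risk of $N(0,\Sigma_*)$.
\end{theorem}
Since the paths leave $p_m$ and $\pi_m$ fixed, the bound applies whether these are known, modeled or unrestricted. It also shows that the full independence in Assumption~\ref{nuc} cannot be exploited to improve on $\Sigma_*$.

\subsection{An estimator that is efficient without outcome models}

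The functions in Definition~\ref{rec} depend on the entire history, and working models for them are unlikely to be correct. We now show that the bound can be attained without such models.

\begin{assumption}\label{haz}\emph{(Treatment and dropout models).}
We have $p_m=p_{m,\theta_*}$ and $\pi_m=\pi_{m,\theta_*}$ for parametric models with $\pi_{m,\theta}\geq c$ and $\theta_*$ an interior point. Their partial likelihood scores have finite variance. Near $(\psi_*,\theta_*)$, the functions $H_\psi$, $p_{m,\theta}$ and $\pi_{m,\theta}$ are twice continuously differentiable. They and their first two derivatives are dominated by a variable with finite fourth moment. Preliminary estimators $\tilde\psi$ and $\hat\theta$ are $n^{1/2}$-consistent.
\end{assumption}
Known probabilities are a special case. For $\tilde\psi$ one can use any of the usual, inefficient estimators.

For each history space, fix a countable class of sets that contains the whole space, is closed under intersections and generates the Borel sets. Products of half-lines with rational or infinite end points will do. With $f$ ranging over the indicators of these sets and $k\in\K_m$, consider
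\begin{gather}
f(\F_m)(A_m-p_{m,\theta})H_\psi(k)\frac{O_k}{\pi_{m,\theta}\cdots\pi_{k-1,\theta}},\label{type1}\\
f(\F_m)O_m(A_m-p_{m,\theta}),\qquad f(\F_m^+)(O_{m+1}-O_m\pi_{m,\theta}).\label{type2}
\end{gather}
List all these functions in a sequence, and let $g(\psi,\theta)$ be the vector of the first $J_n$. Choose $J_n\to\infty$ and $\lambda_n\downarrow0$ such that $J_n/\lambda_n$ grows more slowly than every power of $n$. Evaluating at $(\tilde\psi,\hat\theta)$, put $\hat\Omega=P_ngg^\top+\lambda_nI$, $\hat d=-P_n\partial g/\partial\psi^\top$ and
\begin{equation}\label{onestep}
\hat\Sigma=(\hat d^\top\hat\Omega^{-1}\hat d)^{-1},\qquad
\hat\psi=\tilde\psi+\hat\Sigma\,\hat d^\top\hat\Omega^{-1}P_ng.
\end{equation}
As a safeguard, set $\hat\psi=\tilde\psi$ if a component of $P_ng$ of type (\ref{type2}) exceeds $n^{-1/4}$ in absolute value.

\begin{theorem}\label{univ}\emph{(EFFICIENCY WITHOUT OUTCOME MODELS).}
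\begin{enumerate}
\item[(i)] Under Assumption~\ref{haz}, $n^{1/2}(\hat\psi-\psi_*)=n^{1/2}P_n\phi+o_P(1)$, and $\hat\Sigma\to\Sigma_*$ in probability. The estimator is regular along all paths whose treatment and dropout probabilities stay in the model, with $\theta_t$ differentiable at $0$. It is therefore semiparametrically efficient.
\item[(ii)] Suppose instead that the treatment or dropout model is wrong, that both are continuous in $\theta$, and that $\hat\theta$ converges in probability. Then $\hat\psi=\tilde\psi$ with probability tending to one.
\end{enumerate}
\end{theorem}
If $\tilde\psi$ is doubly robust, then by (ii) so is $\hat\psi$. The efficiency in (i) holds whether or not the outcome model used for $\tilde\psi$ is correct.

\section{Applying these methods: estimation steps}\label{steps}

When good regression estimates are available, one can use (\ref{qopt}) directly.
\begin{enumerate}
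\item Estimate $p_m$ and $\pi_m$, and compute a preliminary estimator of $\psi_*$.
\item For $m=K,\ldots,0$, use the patients with $O_{m+1}=1$. Regress $Z_m+\Pi_m\mu_{m+1}$ on $\F_m$ to estimate $\mu_m$. Two regressions on $\F_m^+$ then give $V_m$ and $Q_m$. The rest of Definition~\ref{rec} is matrix algebra.
\item For each patient, alternate between (\ref{qopt}) and (\ref{forward}) for $m=0,1,\ldots$ until dropout.
\item With $\hat G$ the resulting estimating function, take one Newton step:
\[
\check\psi=\tilde\psi-\left\{P_n\partial\hat G(\tilde\psi)/\partial\psi^\top\right\}^{-1}P_n\hat G(\tilde\psi).
\]
\end{enumerate}
We use cross-fitting \citep{DML}. The sample is split into a fixed number of equally large folds, and the functions used in one fold are estimated from the others. Below, $\|\cdot\|$ is the $L_2(P)$ norm with the estimated functions held fixed.

\begin{theorem}\label{plugin}\emph{(PLUG-IN ESTIMATOR).}
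Suppose that $R=I$, that $q^{opt}$ is bounded, and that $\tilde\psi$ is $n^{1/2}$-consistent. Let $\hat q$ be bounded by a constant, $\hat p_m\in[0,1]$ and $\hat\pi_m\in[c,1]$. Suppose that in each fold $(\hat q,\hat\mu,\hat p,\hat\pi)$ is consistent for $(q^{opt},\mu,p,\pi)$ in $\|\cdot\|$, and that for each $m$
\[
\|\hat\mu_m-\mu_m\|\left(\|\hat p_m-p_m\|+\|\hat\pi_m-\pi_m\|\right)=o_P(n^{-1/2}).
\]
Then $n^{1/2}(\check\psi-\psi_*)=n^{1/2}P_n\phi+o_P(1)$.
\end{theorem}
No rate is needed for $\hat q$. By Theorem~\ref{DR}, errors in $V_m$ and $Q_m$ do not affect double robustness.

\section{The gain in precision}

The homoscedastic solution can be arbitrarily far from the bound, even with two treatment times and no covariates.

\begin{example}\label{ex}\rm
Let $K=1$ and $\K_0=\K_1=\{2\}$, with $L_0$ and $L_1$ constant. Let $\gamma^m_{2,\psi}=(2-m)\psi$, and let $T=0,1,2$ have probabilities $1/2,1/4,1/4$. Fix $\tau\geq1$ and consider two scenarios.
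\begin{enumerate}
\item[(a)] There is no dropout. The variance of $Y_2$ is $\tau$ given $T=1$, and $1$ otherwise.
\item[(b)] The variance of $Y_2$ given $T$ is always $1$. Patients with $T=1$ attend the last visit with probability $1/\tau$, and there is no other dropout.
\end{enumerate}
In both scenarios, untreated patients at time $1$ have $V_1^1=\tau$ and $V_1^0=1$. This gives $W_1=2\tau/(\tau+1)$ and $B_1=1/(\tau+1)$ for these patients, and
\[
\I=\frac{(2\tau+1)^2}{2(\tau+1)(3\tau+1)}+\frac{1}{4(\tau+1)}=\frac{8\tau+3}{4(3\tau+1)}.
\]
So $\Sigma_*<3/2$ for every $\tau$.

In (a), the formula of \citet{Lok21} gives $q_0=6/(\tau+3)$ and $q_1=2/(\tau+1)$. The residuals of the three groups then get weights proportional to $(3\tau+3,-2\tau,-4\tau-6)$. In (b), it gives $q_0=3/2$ and $q_1=1$, hence weights proportional to $(3,-1,-5)$ before IPCW. The asymptotic variances are, respectively,
\[
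\frac{4\tau^3+18(\tau+1)^2+4(2\tau+3)^2}{(5\tau+6)^2}\qquad\mbox{and}\qquad\frac{4(\tau+43)}{121}.
\]
Both equal the bound $16/11$ at $\tau=1$, and both tend to infinity with $\tau$. Scenario (b) confirms the expectation in \citet{Lok21} that censoring destroys optimality, even when the full data are homoscedastic.
\end{example}

\section{Discussion}

Heteroscedasticity and dropout affect efficiency through the same matrices $V_m$, and one recursion handles both. Apart from the construction of counterfactuals in the proof of Theorem~\ref{bound}, our arguments use only (\ref{restr}) and the fact that $Y_k-H_\psi(k)$ is a function of $\F_{k-1}^+$. They therefore also apply to the observed-data model of a traditional additive SNMM, with a binary treatment that can be stopped and restarted.

Some limitations remain. We assume that dropout is monotone and missing at random, and that the probability of staying in the study is bounded away from zero. The lower bound is for real-valued outcomes with unrestricted distributions, and we do not claim it when the outcome is known to be, say, binary. Theorem~\ref{univ} is a pointwise limit theorem. It does not say how large $n$ must be, or how to choose $J_n$ and $\lambda_n$ in a given study. We have not carried out simulations or a data analysis.

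\appendix

\section{Proofs}\label{proofs}

The observed data are revealed in the order $L_0,A_0,O_1,L_1,A_1,\ldots$. Variables of the forms
\begin{equation}\label{incr}
O_m(A_m-p_m)f(\F_m),\qquad(O_{m+1}-O_m\pi_m)f(\F_m^+),\qquad O_{m+1}f(\F_m^+)^\top\eps_m
\end{equation}
are martingale increments at the steps $A_m$, $O_{m+1}$ and $L_{m+1}$. Square-integrable increments at different steps are thus uncorrelated.

\subsection{Proof of Theorem~\ref{DR}}

Put $x_m=\tilde\mu_m-\mu_m$. Summation by parts gives
\[
\sum_mO_{m+1}\tilde w_m^\top(x_{m+1}-x_m)=\sum_m(O_m\tilde u_m-O_{m+1}\tilde w_m)^\top x_m.
\]
Substituting $\tilde u_m=\tilde\pi_m\tilde w_m-(A_m-\tilde p_m)q_m$ yields
\begin{equation}\label{parts}
G(\psi_*,q,\tilde\mu,\tilde p,\tilde\pi)=\sum_mO_{m+1}\tilde w_m^\top\eps_m-\sum_m\left\{O_m(A_m-\tilde p_m)q_m+(O_{m+1}-O_m\tilde\pi_m)\tilde w_m\right\}^\top x_m.
\end{equation}
The first sum has mean zero. In the second, taking expectations replaces $A_m-\tilde p_m$ by $p_m-\tilde p_m$, and $O_{m+1}$ by $O_m\pi_m$. \qed

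\subsection{Completing the square}

For an index $q$, put $\rho_m=q_m+N_m^\dagger M_mu_m$, which is linear in $q$. For a vector function $\rho$ of $\F_m$, put $\|\rho\|_m^2=E(O_m\rho^\top N_m\rho)$.

\begin{lemma}\label{squares}
Let $q$ have one column.
\begin{enumerate}
\item[(a)] $N_mN_m^\dagger M_m=M_m$ and $0\preceq W_m\preceq E[V_m\mid\F_m]$, and $V_m$ is integrable. If (\ref{fin}) holds at steps $K,\ldots,m$, then $B_m$ is integrable.
\item[(b)] If $q$ is bounded, or if all $\|\rho_m\|_m$ are finite, then all $E(O_mu_m^\top W_mu_m)$ are finite and
\[
EG_q^2=\sum_mE\left\{O_{m+1}(w_m^\top\eps_m)^2\right\}=\sum_m\|\rho_m\|_m^2<\infty.
\]
\item[(c)] Run the recursion with a vector $h$ in place of $R$, and suppose that (\ref{fin}) holds at all steps $j>m$. If $q$ is bounded and $q_j=0$ for $j<m$, then $d_qh=\sum_{j\geq m}E(O_j\rho_j^\top\Delta_j)$.
\item[(d)] Let $q_0,\ldots,q_{m-1}$ be bounded. For $j\geq m$, let $\rho_j^*=\Pi_j\rho_j^*$ be functions of $\F_j$ with $\|\rho_j^*\|_j<\infty$. Then bounded $q_m,\ldots,q_K$ can be chosen to make all $\|\rho_j-\rho_j^*\|_j$, $j\geq m$, arbitrarily small.
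\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
(a) Argue backward in $m$. If $W_{m+1}$ is integrable and positive semidefinite, so is $V_m$, because $\pi_m\geq c$. The matrix
\[
\begin{pmatrix}E[V_m\mid\F_m]&M_m\\M_m&N_m\end{pmatrix}
=E\left[\begin{pmatrix}1&A_m-p_m\\A_m-p_m&(A_m-p_m)^2\end{pmatrix}\otimes V_m\;\Big|\;\F_m\right]
\]
is positive semidefinite. Hence the range of $M_m$ lies in that of $N_m$, and the Schur complement $W_m$ is positive semidefinite. The claim about $B_m$ follows from the Cauchy--Schwarz inequality and
\[
|M_mN_m^\dagger\Delta_m|^2\leq\tr(M_mN_m^\dagger M_m)\,\tr(\Delta_m^\top N_m^\dagger\Delta_m),\qquad M_mN_m^\dagger M_m\preceq E[V_m\mid\F_m].
\]

(b) Let $a_m=E(O_mu_m^\top W_mu_m)$, so $a_0=a_{K+1}=0$. We have $w_m=\Pi_mw_m$ and $W_{m+1}=\Pi_{m+1}W_{m+1}\Pi_{m+1}$. Conditioning on $\F_m^+$ and then on $\F_m$ gives, in $[0,\infty]$,
\begin{align*}
E\left\{O_{m+1}(w_m^\top\eps_m)^2\right\}+a_{m+1}
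&=E\left\{O_m(\pi_mw_m)^\top V_m(\pi_mw_m)\right\}\\
&=E\left\{O_m\left(u_m^\top E[V_m\mid\F_m]u_m+2u_m^\top M_mq_m+q_m^\top N_mq_m\right)\right\}\\
&=a_m+\|\rho_m\|_m^2.
\end{align*}
Under either hypothesis every term is finite, in the second case by induction on $m$. Sum over $m$ and use the orthogonality of the increments (\ref{incr}).

(c) For $j\geq m$, the same conditioning gives
\[
E(O_{j+1}w_j^\top D_jh)+E(O_{j+1}u_{j+1}^\top B_{j+1})=E\left\{O_j\left(u_j^\top E[Q_j\mid\F_j]+q_j^\top\Delta_j\right)\right\}.
\]
For $j>m$ the right side equals $E(O_ju_j^\top B_j)+E(O_j\rho_j^\top\Delta_j)$. For $j=m$ it equals $E(O_m\rho_m^\top\Delta_m)$, because $u_m=0$. Sum over $j$.

(d) Proceed forward in $j$. Once the earlier $q$'s are bounded, so is $u_j$. By (a), $q_j^*=\rho_j^*-N_j^\dagger M_ju_j$ then has $\|q_j^*\|_j<\infty$. Take $q_j=q_j^*1_{|q_j^*|\leq b}$. Then $\rho_j-\rho_j^*=-q_j^*1_{|q_j^*|>b}$, whose norm tends to zero as $b\to\infty$. \qed

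\subsection{Proof of Theorem~\ref{opt}}

The index $q^{opt}$ has $\rho_m=N_m^\dagger\Delta_m$. Lemma~\ref{squares}(b) and (\ref{fin}) give the formula for $\I$ and its finiteness. For bounded $q$, polarization of (b), followed by (\ref{fin}) and (c), gives
\[
E(G_qS^\top)=\sum_mE(O_m\rho_m^\top N_mN_m^\dagger\Delta_m)=d_qR.
\]
If $x^\top S=0$, then $d_qRx=0$ for the index in Assumption~\ref{ident}, so $x=0$. Thus $\I$ is invertible.

For invertible $d_q$ we obtain $E(d_q^{-1}G_q\phi^\top)=\Sigma_*=E(\phi\phi^\top)$. Therefore
\[
\Sigma_q=\Sigma_*+{\rm var}(d_q^{-1}G_q-\phi),
\]
which proves (i). Taking $q=q^{opt}$ in (i) proves (iii).

For (ii), we first show that, for $s\in L_2(P)$ and $h\in\mathbb{R}^r$,
\begin{equation}\label{dual}
E(G_qs)=d_qh\ \mbox{ for all bounded }q\quad\Longrightarrow\quad E(\phi s)=h.
\end{equation}
Run the recursion with $h$ in place of $R$. Suppose that (\ref{fin}) holds at all steps after $m$. Take $q_j=0$ for $j<m$ and any bounded $q_m$. By Lemma~\ref{squares}(d), choose the later $q_j$ so that $\|\rho_j\|_j\to0$. By (\ref{fin}), $E(O_j\rho_j^\top\Delta_j)\to0$ for $j>m$. Parts (b) and (c) and the Cauchy--Schwarz inequality then give
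\[
|E(O_mq_m^\top\Delta_m)|\leq\|s\|\,\|q_m\|_m.
\]
Taking for $q_m$ truncations of $(I-N_mN_m^\dagger)\Delta_m$ shows that this vector is zero. Taking truncations of $N_m^\dagger\Delta_m$ shows that $E(O_m\Delta_m^\top N_m^\dagger\Delta_m)\leq\|s\|^2$. Since $O_m$ has conditional mean at least $c^m$, (\ref{fin}) holds at step $m$.

By induction $h\in{\cal H}$, say $h=Rx$. By (i), $s-x^\top S$ is orthogonal to $G_q$ for every bounded $q$. By Lemma~\ref{squares}(b) and (d), each component of $S$ is a limit of such $G_q$. Hence $E(Ss)=\I x$ and $E(\phi s)=Rx=h$, proving (\ref{dual}).

Now consider the linear space of pairs $(G_q,d_q^\top)$ in $L_2(P)\times\mathbb{R}^r$, with $q$ bounded and having one column. By (\ref{dual}), each pair $(a^\top\phi,a)$ is orthogonal to the orthogonal complement of this space, and so lies in its closure. Taking unit vectors for $a$ gives bounded indices with $G_q\to\phi$ and $d_q\to I$. Replacing $q$ by $qd_q^{-\top}$ proves (ii). \qed

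\subsection{Proof of Theorem~\ref{bound}}

Fix $x$ and put $h=Rx$. In this proof $q_m$, $u_m$, $w_m$, $Q_m$, $B_m$ and $\Delta_m$ are the optimal quantities multiplied on the right by $x$.

\medskip\noindent{\em Step 1: the constraints hold to first order.}
Put $s_m=w_m^\top\eps_m$ and $\delta_m=W_mu_m-B_m$, with $\delta_{K+1}=0$. By Lemma~\ref{squares}, $s_m$ is square-integrable. Also $\delta_m$ is integrable, since $|W_mu_m|^2\leq\tr(W_m)\,u_m^\top W_mu_m$. Definition~\ref{rec} gives
\[
E[\eps_ms_m+\Pi_m\delta_{m+1}\mid\F_m^+]-D_mh=V_m\{u_m+(A_m-p_m)q_m\}-Q_m.
\]
Given $\F_m$, the covariance of the right side with $A_m$ is $M_mu_m+N_mq_m-\Delta_m$, which is zero by (\ref{qopt}). As $A_m$ is binary, the right side equals its conditional mean given $\F_m$ almost surely. That mean is
\[
E[V_m\mid\F_m]u_m+M_mq_m-E[Q_m\mid\F_m]=\delta_m.
\]
Therefore
\begin{equation}\label{first}
E[\eps_ms_m+\Pi_m\delta_{m+1}\mid\F_m^+]=\delta_m+D_mh.
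\end{equation}

\medskip\noindent{\em Step 2: truncation.}
Let $0<t\leq1/4$ be small and $\psi_t=\psi_*+th$. Let $s_{m,t}$ be $s_m1_{|s_m|\leq t^{-1/2}}$ minus its conditional mean given $\F_m^+$. Then $|ts_{m,t}|\leq2t^{1/2}\leq1$, and $s_{m,t}\to s_m$ in $L_2$. Put $\delta_{m,t}=\delta_m1_{|\delta_m|\leq t^{-1/2}}$ and $\mu_{m,t}=\mu_m+t\delta_{m,t}$.

We aim for a law under which (\ref{restr}) holds with $\psi_t$ and $\mu_{m,t}$. Tilting the conditional law of $L_{m+1}$ by $1+ts_{m,t}$ misses this aim by
\[
\zeta_m=E\left[(1+ts_{m,t})\{Z_m(\psi_t)+\Pi_m\mu_{m+1,t}-\mu_{m,t}\}\mid\F_m^+\right].
\]
Since $Z_m(\psi_t)-Z_m(\psi_*)$ is a function of $\F_m^+$,
\[
\frac{\zeta_m}{t}=E\left[s_{m,t}\eps_m+(1+ts_{m,t})\Pi_m\delta_{m+1,t}\mid\F_m^+\right]-\delta_{m,t}+\frac{Z_m(\psi_t)-Z_m(\psi_*)}{t}.
\]
By (\ref{first}) and Assumption~\ref{mom}, this tends to zero in $L_1$. Thus $E|\zeta_m|=o(t)$.

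\medskip\noindent{\em Step 3: an exact correction.}
We remove the error by switching a few patients to a deterministic trajectory. Define $P_t$ as follows. Draw $L_0$ as under $P$, and draw all treatments and dropouts with the functions $p_m$ and $\pi_m$. After $A_m$ is drawn, a patient who has not yet switched does so with probability $\alpha_m$ and receives the target $v_m$, where
\[
\alpha_m=\frac{t|\zeta_m|}{1+t|\zeta_m|},\qquad v_m=\mu_{m,t}-\frac{\zeta_m}{t|\zeta_m|}\qquad(0/0=0).
\]
If the patient does not switch, $L_{m+1}$ is drawn from its conditional law under $P$, tilted by $1+ts_{m,t}$. If the patient switches, then for all $k>m$, $X_k$ is a fixed element of ${\cal X}_k$ and $Y_k$ is set so that $H_{\psi_t}(k)=v_m(k)$. This is possible because $Y_k-H_{\psi_t}(k)$ is a function of $\F_{k-1}^+$.

By backward induction, for a patient who reaches time $m$ unswitched, the conditional mean of $\Pi_mH_{\psi_t}$ given $\F_m^+$ is
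\begin{equation}\label{exact}
(1-\alpha_m)(\mu_{m,t}+\zeta_m)+\alpha_mv_m=\mu_{m,t}.
\end{equation}
For a patient who switched at $j<m$, it is $\Pi_mv_j$. Neither depends on $A_m$, and $A_m$ is independent of the switching history given $\F_m$. So (\ref{restr}) holds exactly under $P_t$.

\medskip\noindent{\em Step 4: score and moments.}
Unswitched histories have density at most $2^{K+1}$ relative to $P$. Hence the probability of ever switching is at most $2^{K+1}t\sum_mE|\zeta_m|=o(t^2)$. So $P_t$ is within $o(t^2)$ in total variation, and thus within $o(t)$ in Hellinger distance, of the law obtained without switching. That law has observed-data density $\prod_m(1+tO_{m+1}s_{m,t})$ relative to $P$. As $|ts_{m,t}|\leq2t^{1/2}$, the square root of this density is $1+(t/2)\sum_mO_{m+1}s_m+o(t)$ in $L_2(P)$. The score is therefore $\sum_mO_{m+1}s_m=x^\top S$.

Moreover, $\alpha_m|v_m|^2\leq2|\mu_{m,t}|^2+2|\zeta_m|/t$ has bounded expectation. So $E_t|H_{\psi_t}|^2$ is bounded.

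\medskip\noindent{\em Step 5: counterfactuals.}
Run the mechanism of Step~3 with treatment withheld, and call the result $\overline{L}^{(\emptyset)}$. If this run reaches an unswitched history with $p_m=1$, let it switch there with target $\mu_{m,t}$. Draw $T$ along this trajectory from the probabilities $p_m$, using independent randomness. The full data follow the untreated run through $L_T$. They then continue under treatment with new randomness, starting from the switching status on arrival at time $T$. Put $Y^{(T)}=Y$; the assumptions do not involve $Y^{(m)}$ for $m\neq T$.

The full data have law $P_t$, and Assumptions~\ref{nuc} and~\ref{cons} hold by construction. The computation (\ref{exact}) also applies to the untreated run. Given $\F_m$, $T=m$ and the switching history, $H_{\psi_t}(k)$ and $Y_k^{(\emptyset)}$ therefore have the same mean for $k\in\K_m$. This is Assumption~\ref{model} with parameter $\psi_t$.

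It remains to check that the new $Y_k^{(\emptyset)}$ is integrable. Under the original law, let $\ell_m=E[|Y_k^{(\emptyset)}|\mid\F_m]$ on $T\geq m$. Then $\ell_m\geq|\mu_m(k)|$ and $\ell_k=|Y_k|$. Where $p_m<1$ and $m<k$, Assumption~\ref{nuc} gives $\ell_m=E[\ell_{m+1}\mid\F_m,A_m=0]$. Hence $\mu_m(k)$ and $Y_k$ are integrable under the untreated transition laws of $P$, stopped when $p_m=1$. Before switching, the new untreated run has bounded density relative to these laws. A target assigned at time $m$ has $k$th coordinate at most $|\mu_m(k)|+2/t$ in absolute value. Integrability follows.

\medskip\noindent{\em Step 6: conclusion.}
The scores $x^\top S$ form a linear space that contains the components of $\phi$. Along the corresponding paths, the derivative of $\psi_t$ is $Rx=E(\phi\,x^\top S)$. Under these two conditions, the convolution and local asymptotic minimax theorems \citep[Theorems~25.20 and~25.21]{Vaart} give the stated conclusions, with covariance $E(\phi\phi^\top)=\Sigma_*$. \qed

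\subsection{Proof of Theorem~\ref{univ}}

Write $g=g(\psi_*,\theta_*)$, $d=-E\partial g/\partial\psi^\top$ and $\Omega=Egg^\top+\lambda_nI$. With dots for derivatives in $\theta$, the score for $\theta$ is
\[
U=\sum_m\left\{\frac{O_m(A_m-p_m)\dot p_m}{p_m(1-p_m)}+\frac{(O_{m+1}-O_m\pi_m)\dot\pi_m}{\pi_m(1-\pi_m)}\right\}.
\]
Where a probability is $0$ or $1$ its derivative vanishes, because $\theta_*$ is interior, and the term is read as zero.

\medskip\noindent{\em Step 1: covariance identities.} We claim that
\begin{equation}\label{ids}
Eg=0,\qquad E(gS^\top)=dR,\qquad E\,\partial g/\partial\theta^\top=-E(gU^\top),\qquad E(SU^\top)=0.
\end{equation}
The last identity, and the others for components of type (\ref{type2}), follow directly from the orthogonality of the increments (\ref{incr}). By (\ref{ipcw}), a component of type (\ref{type1}) is $G(\psi_*,q,0,p,\pi)$ for a bounded $q$. By (\ref{parts}),
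\begin{equation}\label{decomp}
G(\psi_*,q,0,p,\pi)=G_q+\sum_m\left\{O_m(A_m-p_m)q_m+(O_{m+1}-O_m\pi_m)w_m\right\}^\top\mu_m.
\end{equation}
This has mean zero, and its covariance with $S$ is $d_qR$ by Theorem~\ref{opt}(i). Its covariance with $U$ is $\sum_mE\{O_m(\dot p_mq_m^\top\mu_m+\dot\pi_mw_m^\top\mu_m)\}$. By Theorem~\ref{DR} with $\tilde\mu=0$, this is minus the derivative of its mean in $\theta$. This proves (\ref{ids}).

\medskip\noindent{\em Step 2: the population problem.}
Linear combinations of the indicators $f$ are dense in $L_2(\nu)$ for every finite measure $\nu$. Apply this with $d\nu=(1+|H|^2)\,dP$ to the index $q$ on the left of (\ref{decomp}). Apply it with $\nu=P$ to $q_m^\top\mu_m$ and $w_m^\top\mu_m$ on the right. It follows that $(G_q,d_q)$, for bounded $q$, is a limit of pairs $(C^\top g,C^\top d)$, each using finitely many listed functions.

By Theorem~\ref{opt}(ii), we can thus make $C^\top g$ close to $\phi$ and $C^\top d$ close to $I$. Rescaling makes $C^\top d=I$. So for each $\eta>0$ there is a fixed matrix $C$, padded with zeros as $n$ grows, with $C^\top d=I$ and $E|C^\top g-\phi|^2<\eta$. In particular $d$ has full column rank for large $n$.

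The matrix $C_n=\Omega^{-1}d(d^\top\Omega^{-1}d)^{-1}$ minimizes $E|C^\top g|^2+\lambda_n|C|^2$ subject to $C^\top d=I$. Under this constraint, (\ref{ids}) gives $E|C^\top g|^2=\tr\Sigma_*+E|C^\top g-\phi|^2$. Comparison with the fixed $C$ therefore shows that
\begin{equation}\label{Cn}
E|C_n^\top g-\phi|^2+\lambda_n|C_n|^2\to0.
\end{equation}
Consequently $(d^\top\Omega^{-1}d)^{-1}=C_n^\top\Omega C_n\to\Sigma_*$, and $E(C_n^\top gU^\top)\to E(\phi U^\top)=0$.

\medskip\noindent{\em Step 3: sampling error.}
Write $\tilde O(a_n)$ for a quantity that is $O_P(n^\kappa a_n)$ for every $\kappa>0$. Let $\Lambda\geq1$ be the dominating variable in Assumption~\ref{haz}. Each listed function, its first derivatives and its second derivatives are bounded by a common constant times $\Lambda$, $\Lambda^2$ and $\Lambda^3$, respectively. Since $E\Lambda^4<\infty$, Chebyshev's inequality and Taylor expansion show that $P_ng$, $\hat\Omega-\Omega$ and $\hat d-d$ are $\tilde O(n^{-1/2})$, and that
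\[
P_ng(\tilde\psi,\hat\theta)=P_ng-d(\tilde\psi-\psi_*)-E(gU^\top)(\hat\theta-\theta_*)+\tilde O(n^{-1}).
\]
In particular, the safeguard is used with probability tending to zero.

The inverses of $\Omega$ and $\hat\Omega$ have operator norm at most $1/\lambda_n$, and $(d^\top\Omega^{-1}d)^{-1}$ is bounded. Hence $\hat\Sigma-(d^\top\Omega^{-1}d)^{-1}$ and $\hat\Omega^{-1}\hat d\,\hat\Sigma-C_n$ are $\tilde O(n^{-1/2})$. Substituting in (\ref{onestep}) and using $C_n^\top d=I$,
\[
\hat\psi-\psi_*=P_nC_n^\top g-E(C_n^\top gU^\top)(\hat\theta-\theta_*)+\tilde O(n^{-1})=P_n\phi+o_P(n^{-1/2}),
\]
by (\ref{Cn}). Also $\hat\Sigma\to\Sigma_*$ in probability.

\medskip\noindent{\em Step 4: regularity.}
Take a path with score $s$, $\psi_t=\psi_*+th+o(t)$ and $\theta_t=\theta_*+tb+o(t)$. Fix $J_n$ and put $g_t=g(\psi_t,\theta_t)$. Then $E_tg_t=0$, $E_t|g_t|^2$ is bounded, and $g_t\to g$ in $L_2(P)$. Thus
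\[
-\frac{Eg_t}{t}=\int g_t\left(dP_t^{1/2}+dP^{1/2}\right)\frac{dP_t^{1/2}-dP^{1/2}}{t}.
\]
The factor $g_t(dP_t^{1/2}+dP^{1/2})$ is bounded in $L_2$, and the last factor converges to $\frac12s\,dP^{1/2}$. Approximating $s$ by bounded functions shows that the right side tends to $E(gs)$. By (\ref{ids}), the left side tends to $dh+E(gU^\top)b$.

Multiply by $C_n^\top$ and let $n\to\infty$ to obtain $E(\phi s)=h$. By Le Cam's third lemma, $n^{1/2}(\hat\psi-\psi_t)$ tends to $N(0,\Sigma_*)$ under $P_t$, $t=n^{-1/2}$. This proves (i).

For (ii), let $\theta^\circ$ be the limit of $\hat\theta$. If all functions (\ref{type2}) had mean zero at $\theta^\circ$, then $p_{m,\theta^\circ}=p_m$ and $\pi_{m,\theta^\circ}=\pi_m$ almost surely, because the indicators determine finite signed measures. So one of them has nonzero mean. It is bounded and continuous in $\theta$, so its sample mean at $\hat\theta$ converges to that mean. The safeguard is therefore used with probability tending to one. \qed

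\subsection{Proof of Theorem~\ref{plugin}}

Consider one fold and condition on the others. The estimated weights are bounded and converge in probability to the optimal weights. By (\ref{parts}) and dominated convergence, $\|\hat G(\psi_*)-S\|=o_P(1)$. By Theorem~\ref{DR} and the Cauchy--Schwarz inequality, $\hat G(\psi_*)$ has conditional mean $o_P(n^{-1/2})$. Chebyshev's inequality, applied to each fold, gives $P_n\hat G(\psi_*)=P_nS+o_P(n^{-1/2})$.

By Assumption~\ref{mom}, the convergence of the weights and Theorem~\ref{opt}(iii), $P_n\partial\hat G(\psi)/\partial\psi^\top\to-\I$ in probability, uniformly over shrinking neighborhoods of $\psi_*$. Expanding $P_n\hat G(\tilde\psi)$ around $\psi_*$ now gives $\check\psi-\psi_*=\I^{-1}P_nS+o_P(n^{-1/2})$. \qed

\end{document}
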